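\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\proofname}{\upshape\bfseries Proof}
\newcommand{\lm}{\lambda/\mu}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\is}{\mathrm{is}}
\newcommand{\cro}{\mathrm{cr}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Latin Square Theorem\\[.05in]
for Minimal Border Strip Decompositions}\\[.2in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.} \label{sec1}

Let $\lm$ be a skew shape, i.e., the set of squares $(i,j)$ with
$\mu_i<j\leq\lambda_i$, where $\mu\subseteq\lambda$ are partitions.
Our notation for partitions and symmetric functions is that of
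\cite{ec2}. A \emph{border strip} is a nonempty sequence of squares in
which each square after the first lies immediately above or
immediately to the right of its predecessor. A \emph{decomposition} of
$\lm$ is a partition of its squares into border strips. It is
\emph{minimal} if it has as few strips as possible, and this least
number is the \emph{rank} of $\lm$.

Stanley \cite{rank} showed that a minimal decomposition is specified
by two independent choices, its ``left links'' and its ``right
links,'' and that it has an associated ``interval set'' which
determines the sizes of its strips. His main theorem
\cite[Thm.~4.10]{rank} states that, however the right links are fixed,
there are as many minimal decompositions with given strip sizes as
there are interval sets with those sizes. More precisely, the interval
sets form a Latin square whose rows and columns are the two choices of
links. The proof in \cite{rank}, which is the only one we know of,
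fixes an interval set and counts its decompositions. It converts them
to classes of border strip tableaux, then to dropless labelings of an
interval order, and then to acyclic orientations, which are counted by
evaluating a chromatic polynomial at $-1$. A further argument shows
that these decompositions have distinct sets of links.

We fix the right links instead. This amounts to fixing the squares at
which the strips end. If we now choose, from right to left, the
squares at which they begin, then we are making exactly the choices
that build an interval set. The resulting bijection
(Theorem~\ref{thm:main}) needs none of the tools just listed, and no
counting. It rests on one elementary lemma, proved in
Section~\ref{sec2}, and the enumeration of minimal decompositions
becomes a corollary. Sections~\ref{sec4} and~\ref{sec5} play no part
in this proof. They give brief derivations of the accompanying results
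of \cite{rank} on tableaux and characters.

The ingredients have earlier sources. The description of
decompositions by matchings in Lemma~\ref{lem:ends} is Stanley's
\cite[Exer.~7.66]{ec2}\cite[\S4]{rank}, as is the observation that the
left links record where strips begin. Yan, Yang and Zhou
\cite[\S3]{yyz} identified the diagonals on which the strips begin and
end. Tilings by strips of equal size are constructed one diagonal at a
time by Alexandersson and Jordan \cite{aj} and by Blackburn, Chen and
Kargin \cite{bck}. Building an interval set one pair at a time is how
Stanley counts interval sets \cite[Thm.~4.4]{rank}; it is the familiar
encoding of matchings by ``histories'' (see \cite{francon} and
\cite[\S6]{kim}). Our contribution is the observation that these last
two procedures can be run together, and that doing so proves the
theorem.

\section{Diagonals and snakes.} \label{sec2}

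The \emph{content} of a square $(i,j)$ is $j-i$. Let $\Delta_c$ be the
\emph{diagonal} formed by the squares of $\lm$ of content $c$, and put
$a_c=\#\Delta_c$. Along a border strip, from its \emph{initial} square
to its \emph{final} square, the contents are consecutive integers
$u,u+1,\dots,v-1$. We call $(u,v)$ the \emph{span} of the strip; its
size is $v-u$.

The squares of the plane of content $c-1$ or $c$ form a zigzag
\[ \dots,\ (i,i+c-1),\ (i,i+c),\ (i+1,i+c),\ (i+1,i+c+1),\ \dots, \]
which is a chain in the componentwise order on $\mathbb{Z}^2$. Since
$\lm$ is convex in this order, it meets the zigzag in a set of
consecutive terms. Hence the \emph{snake}
\[ S_c=\Delta_{c-1}\cup\Delta_c \]
is a path, possibly empty, that alternates between two diagonals. Its
\emph{length} is $\ell(S_c)=\#S_c-1$, and its pairs of consecutive
squares are its \emph{links}. Any two squares of $\lm$ that share an
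edge form a link of exactly one snake. A decomposition \emph{uses} a
link if both squares of the link lie in the same strip.

The alternation shows that $|a_c-a_{c-1}|\leq 1$. Put
\[ U=\{c: a_c=a_{c-1}+1\},\qquad V=\{c: a_c=a_{c-1}-1\}. \]
Because $a_c=0$ for large $|c|$, these sets have the same size, say
$r$. The \emph{left snakes} are the $S_u$ with $u\in U$, and the
\emph{right snakes} are the $S_v$ with $v\in V$. Together they are the
snakes with an odd number of squares. An \emph{interval set} is a
pairing
\[ \I=\{(u_1,v_1),\dots,(u_r,v_r)\} \]
of the elements $u_i$ of $U$ with the elements $v_i$ of $V$ such that
$u_i<v_i$ for all $i$. We call $u_i$ and $v_i$ \emph{partners}. The
\emph{type} of $\I$ is the partition with parts $v_i-u_i$, and the
\emph{type} of a decomposition is the partition formed by the sizes of
its strips. Write $\is(\lm)$ for the number of interval sets, and
$\is_\sigma(\lm)$ for the number of type $\sigma$.

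These are the snakes and interval sets of \cite{rank}, except that the
snakes are numbered there starting from 1. For instance, the shape
$8874/411$ has
\[ (a_{-3},\dots,a_7)=(1,1,2,3,2,2,2,3,2,2,1), \]
so $U=\{-3,-1,0,4\}$ and $V=\{1,5,7,8\}$. Adding 4 gives the positions
of the left and right snakes in \cite{rank}.

\begin{lemma} \label{lem:ends}
A minimal decomposition of $\lm$ has $r$ strips. Their initial squares
consist of one square $x_u\in\Delta_u$ for each $u\in U$, and their
final squares of one square $y_v\in\Delta_{v-1}$ for each $v\in V$.
Every choice of such squares occurs for exactly one minimal
decomposition. The links of $S_c$ that it uses form the unique perfect
matching of $S_c-\{x_c\}$ if $c\in U$, of $S_c-\{y_c\}$ if $c\in V$,
and of $S_c$ otherwise.
\end{lemma}

\begin{proof}
The links used by a decomposition join each square to at most one
square of higher content and at most one of lower content. In other
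words, they form a matching (a set of disjoint links) in every snake.
Conversely, any choice of a matching in every snake joins the squares
into paths of increasing content, i.e., into border strips, and these
strips use no other links. The number of strips is $|\lm|$ minus the
number of links used. So a decomposition is minimal if and only if
each of its matchings has maximum size.

A path with an even number of vertices has just one maximum matching,
which is perfect. In a path with an odd number of vertices, a maximum
matching omits one vertex and is determined by it. The vertices that
can be omitted are the first, third, fifth, and so on. These make up
$\Delta_u$ in a left snake $S_u$, and $\Delta_{v-1}$ in a right snake
$S_v$. Finally, a square of $\Delta_c$ is initial exactly when it is
unmatched in $S_c$, and a square of $\Delta_{c-1}$ is final exactly
when it is unmatched in $S_c$.
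\end{proof}

Thus $r$ is the rank of $\lm$, and the spans of the strips of a
minimal decomposition $\D$ form an interval set $\I(\D)$ of the same
type as $\D$.

\medskip
\textsc{Note.} Nazarov and Tarasov \cite[\S1]{naz} originally defined
the rank as $\sum\varepsilon_ca_c$, where $\varepsilon_c$ is $1$, $0$
or $-1$ according as $\lm$ contains neither, one, or both of the left
and upper neighbors of the top square of $\Delta_c$. To compare the
definitions, let $e_c=1$ if the upper left end of $S_c$ lies in
$\Delta_c$, and $e_c=0$ otherwise. Then $\varepsilon_c=e_c-e_{c+1}$
whenever $a_c>0$, so
$\sum\varepsilon_ca_c=\sum e_c(a_c-a_{c-1})=\#U=r$.

\section{The Latin square of minimal decompositions.} \label{sec3}

We can now prove \cite[Thm.~4.10]{rank}, in its stronger bijective
form.

\begin{theorem} \label{thm:main}
Let $F$ consist of $\ell(S)/2$ disjoint links from each right snake
$S$ of $\lm$, and let $Q_F$ be the set of minimal decompositions that
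use every link of $F$. Then $\D\mapsto\I(\D)$ is a bijection from
$Q_F$ to the set of interval sets of $\lm$. In particular, for every
$\sigma$ the number of elements of $Q_F$ of type $\sigma$ is
$\is_\sigma(\lm)$. The same is true with left snakes in place of right
snakes.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ends} and its proof, prescribing $F$ is the same as
prescribing the final squares $y_v$, and an element $\D$ of $Q_F$ is
then given by an arbitrary choice of the squares $x_u\in\Delta_u$.
Make these choices in decreasing order of $u$.

When we reach $u$, the links used in the snakes $S_c$ with $c>u$ are
already determined. So we know the partner in $\I(\D)$ of every
element of $U$ greater than $u$, and we can follow the strip through
any square of $\Delta_u$ to its final square $y_v$. The strips that
meet $\Delta_u$ are those with spans $(u',v)$ satisfying
$u'\leq u<v$, and each meets it once. Following the strips therefore
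gives a bijection
\[ \Delta_u\longrightarrow
   \{v\in V: v>u,\ v \mbox{ is not the partner of any } u'>u\} \]
that depends only on $F$ and the earlier choices. It sends $x_u$ to
the partner of $u$. Hence choosing $x_u$ is equivalent to choosing for
$u$ any unused partner $v>u$. Every interval set arises from exactly
one sequence of such choices, so $\D\mapsto\I(\D)$ is a bijection.

For left snakes the $x_u$ are prescribed, and we choose the $y_v$ in
increasing order of $v$. Following the strips backwards identifies
$\Delta_{v-1}$ with the set of unused partners $u<v$, and we conclude
in the same way.
\end{proof}

For instance, let $\lm=332/1$, so $U=\{-2,-1,1\}$ and $V=\{0,2,3\}$.
Prescribe the final squares $y_0=(2,1)$, $y_2=(1,2)$, $y_3=(1,3)$.
There are two choices for $x_1$, then two for $x_{-1}$, and then one
for $x_{-2}$. Figure~\ref{fig1} shows the outcomes, with the strip
that ends at $y_v$ labeled $v$.

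\begin{figure}[ht]
\[
\begin{array}{l|c|c|c|c}
 & \begin{matrix} &2&3\\ 0&3&3\\ 3&3& \end{matrix}
 & \begin{matrix} &2&3\\ 0&3&3\\ 0&3& \end{matrix}
 & \begin{matrix} &2&3\\ 0&2&3\\ 2&2& \end{matrix}
 & \begin{matrix} &2&3\\ 0&2&3\\ 0&2& \end{matrix}\\ \hline
\mbox{partners of } 1,-1,-2 & 2,0,3 & 2,3,0 & 3,0,2 & 3,2,0\\
\mbox{type} & 511 & 421 & 421 & 322
\end{array}
\]
\caption{A set $Q_F$ for the shape $332/1$}
\label{fig1}
\end{figure}

The next result contains the first formula of \cite[Thm.~4.5]{rank},
its refinement \cite[Cor.~4.9]{rank}, and the product formula
\cite[Thm.~4.4]{rank}.

\begin{corollary} \label{cor:latin}
Form the array with rows indexed by the choices $(y_v)_{v\in V}$ and
columns by the choices $(x_u)_{u\in U}$, each entry being the interval
set of the resulting minimal decomposition. This array is a Latin
square of order
\[ \is(\lm)=\prod_{u\in U}a_u=\prod_{v\in V}a_{v-1}. \]
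Hence each interval set belongs to exactly $\is(\lm)$ minimal
decompositions. There are $\is(\lm)^2$ minimal decompositions in all,
of which $\is_\sigma(\lm)\,\is(\lm)$ have type $\sigma$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, each interval set appears exactly once in
each row and each column.
\end{proof}

\section{Minimal border strip tableaux.} \label{sec4}

A \emph{border strip tableau} of shape $\lm$ is a decomposition whose
strips are ordered so that, for every $k$, the first $k$ of them
together with $\mu$ form the diagram of a partition. It is
\emph{minimal} if it has $r$ strips. In \cite{rank} an interval set is
attached to a decomposition by way of a tableau. We check here that
this gives $\I(\D)$.

Fix $n\geq\ell(\lambda)$. For a partition $\kappa$ with at most $n$
parts, put
\[ b_i(\kappa)=\kappa_i-i+1,\qquad
   X(\kappa)=\{b_1(\kappa),\dots,b_n(\kappa)\}. \]
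The set $X(\kappa)$ records the vertical steps of the boundary of
$\kappa$, which are the 0's of the code used in \cite{rank}. The
contents $c$ in row $i$ of $\lm$ are given by
$b_i(\mu)\leq c<b_i(\lambda)$. Thus $a_c-a_{c-1}$ is the indicator
function of $X(\mu)$ minus that of $X(\lambda)$, and
\begin{equation} \label{eq:uv}
 U=X(\mu)\setminus X(\lambda),\qquad V=X(\lambda)\setminus X(\mu).
\end{equation}
The following lemma is classical (see \cite[Exer.~7.59]{ec2}).

\begin{lemma} \label{lem:add}
Let $\kappa$ and $\nu$ be partitions with at most $n$ parts, and let
$u<v$. Then $\nu/\kappa$ is a border strip of span $(u,v)$ if and only
if $X(\nu)$ is obtained from $X(\kappa)$ by replacing $u$ with $v$.
\end{lemma}

\begin{proof}
Necessity is equation (\ref{eq:uv}) for the shape $\nu/\kappa$.
Conversely, let $u=b_q(\kappa)$ and $v=b_p(\nu)$. Then $p\leq q$ and
$\nu_p>\kappa_p$, while $\nu_i=\kappa_{i-1}+1$ for $p<i\leq q$ and
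$\nu_i=\kappa_i$ for the remaining $i$. So $\nu/\kappa$ occupies rows
$p,\dots,q$, and consecutive rows share exactly one column. It is
therefore a border strip, and its span is $(u,v)$ by (\ref{eq:uv}).
\end{proof}

In \cite{rank} the interval set of a minimal tableau consists of the
pairs of positions exchanged in the code. By Lemma~\ref{lem:add} these
are the spans of its strips, so the two definitions agree. We also
recover \cite[Thm.~4.8]{rank} and the second formula of
\cite[Thm.~4.5]{rank}.

\begin{proposition} \label{prop:tab}
Each ordering of an interval set $\I$ is the sequence of spans of
exactly one minimal tableau, so there are $r!\,\is(\lm)$ minimal
tableaux. The $r!$ tableaux that come from $\I$ have exactly
$\is(\lm)$ distinct underlying decompositions.
\end{proposition}

\begin{proof}
By (\ref{eq:uv}) the replacements of $u$ with $v$, for $(u,v)\in\I$,
can be applied to $X(\mu)$ in any order, and they lead to
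$X(\lambda)$. The first assertion now follows from
Lemma~\ref{lem:add}.

For the second, by Corollary~\ref{cor:latin} it is enough to show that
every decomposition underlies some tableau. We order its strips in the
manner of Sheffield \cite{shef}. A strip that meets a snake does so in
one square or one link. Hence each snake, read from the upper left,
linearly orders the strips that meet it. Merge these orders into a
single linear order, taking the snakes $S_c$ by increasing $c$. Among
the strips meeting $S_c$, those already placed are the ones meeting
$\Delta_{c-1}$. Both $S_{c-1}$ and $S_c$ order them as they occur
along $\Delta_{c-1}$, so the new strips can be inserted consistently.
Now number the strips in the merged order. Since every link lies in a
snake, the numbers weakly increase along rows and down columns, and we
have a tableau.
\end{proof}

\section{The lowest terms of a skew character.} \label{sec5}

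Write $s_{\lm}=\sum_\nu z_\nu^{-1}\chi^{\lm}(\nu)p_\nu$, and give each
power sum $p_k$ degree one. Stanley \cite[Thm.~5.2]{rank} found the
terms of degree $r$ by applying the Murnaghan--Nakayama rule to
minimal tableaux. They can also be read off from two standard
formulas: the Jacobi--Trudi identity \cite[Thm.~7.16.1]{ec2}
\begin{equation} \label{eq:jt}
 s_{\lm}=\det\bigl(h_{b_i(\lambda)-b_j(\mu)}\bigr)_{i,j=1}^n,
\end{equation}
where $h_0=1$ and $h_k=0$ for $k<0$, and the expansion
\cite[\S7.7]{ec2}
\begin{equation} \label{eq:hp}
 h_k=\sum_{\nu\vdash k}z_\nu^{-1}p_\nu
    =\frac{p_k}{k}+\mbox{terms of higher degree}\qquad(k\geq 1).
\end{equation}
This approach is not new. Clifford and Stanley \cite[\S3]{cs} use it
for $\mu=\emptyset$, and Yan, Yang and Zhou \cite[\S4]{yyz} obtain the
specialization $p_k=1$ of the sum below from a determinant. We include
the argument because a single count gives the sign in general.

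A \emph{crossing} of an interval set $\I$ consists of two pairs
$(u',v'),(u,v)\in\I$ with $u'<u<v'<v$. Let $\cro(\I)$ be the number of
crossings, and put
\begin{equation} \label{eq:z}
 z=\sum_{(u,v)\in\I}\#\{w\in X(\lambda): u<w<v\}.
\end{equation}
A given $w$ is counted $\#\{u\in U:u<w\}-\#\{v\in V:v\leq w\}$ times,
so $z$ does not depend on $\I$. When $\I$ has no crossings,
(\ref{eq:z}) is the definition of $z(\lm)$ in \cite{rank}.

\begin{theorem} \label{thm:low}
Modulo terms of degree greater than $r$, we have
\[ s_{\lm}\equiv(-1)^z\sum_{\I}(-1)^{\cro(\I)}
   \prod_{(u,v)\in\I}\frac{p_{v-u}}{v-u}, \]
the sum being over the interval sets of $\lm$.
\end{theorem}

\begin{proof}
The nonzero terms of the determinant (\ref{eq:jt}) are
$(-1)^{\mathrm{inv}(\pi)}\prod_t h_{\pi(t)-t}$, where
$\pi:X(\mu)\rightarrow X(\lambda)$ is a bijection with $\pi(t)\geq t$
for all $t$, and $\mathrm{inv}(\pi)$ is its number of inversions. By
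(\ref{eq:hp}), the lowest degree in such a term is the number of
points moved by $\pi$. By (\ref{eq:uv}), all $r$ points of $U$ are
moved. So we need only those $\pi$ that fix
$X(\mu)\cap X(\lambda)$ pointwise and map $U$ to $V$ according to an
interval set $\I$.

To find the sign, take $(u,v)\in\I$ and $w=\pi(t)$ with $u<w<v$. If
$t>u$, then $u$ and $t$ form an inversion of $\pi$. If $t<u$, then
$(t,w)$ and $(u,v)$ form a crossing of $\I$. Since $\pi(t)\geq t$
throughout, every inversion arises exactly once in this way, and so
does every crossing. Hence $\mathrm{inv}(\pi)+\cro(\I)=z$.
\end{proof}

If $\nu$ has $m_k$ parts equal to $k$, then
$z_\nu=\prod_k k^{m_k}m_k!$. Comparing coefficients of $p_\nu$ in
Theorem~\ref{thm:low} therefore yields \cite[Cor.~5.3]{rank}.

\begin{corollary}
If $\nu$ is a partition of $|\lm|$ with $r$ parts, then
\[ \frac{\chi^{\lm}(\nu)}{m_1!\,m_2!\cdots}
   =\sum_{\I\ \mathrm{of\ type}\ \nu}(-1)^{z+\cro(\I)}. \]
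In particular, the left-hand side is an integer.
\end{corollary}

\end{document}
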